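\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=2.5cm,bmargin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\intx}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polytopes and tilings with similar pieces via tangent hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Adiprasito's theorem that a convex body in $\R^n$ is a
polytope if it has similar tiles with $n-1$ affinely independent fixed points.
The proof rests on one observation: each such fixed point lies on all but
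finitely many tangent hyperplanes of the body.
\end{abstract}

Let $K\subset\R^n$ be a convex body, that is, a compact convex set with interior
points. A \emph{tiling} of $K$ is a finite set of convex bodies with pairwise
disjoint interiors and union $K$. It is \emph{proper} if it has at least two
tiles. Suppose that a tile $L$ of a proper tiling is similar to $K$, and choose
any similarity $f_L$ with $f_L(K)=L$. As $L$ has smaller volume than $K$, the map
$f_L$ is a contraction. Hence it has a unique fixed point $x_L$, and $x_L\in L$.

When do such tiles force $K$ to be a polytope? In the plane one tile suffices, by
a theorem of M.~Laczkovich \cite{Lac} which extends a remark of G.~Valette and
T.~Zamfirescu \cite{VZ}. In $\R^3$ one tile does not suffice, as is seen by
cutting the tip off a circular cone, and Zamfirescu asked about two.
K.~Adiprasito \cite{Adi} settled the matter in every dimension:

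\begin{theorem}[Adiprasito]\label{main}
Let $T_1,\dots,T_{n-1}$ be proper tilings of a convex body $K\subset\R^n$, and
let $L_i\in T_i$ be similar to $K$. If the points $x_{L_1},\dots,x_{L_{n-1}}$ are
affinely independent, that is, if they span an $(n-2)$-dimensional simplex, then
$K$ is a polytope.
\end{theorem}

The tilings need not be distinct, and the same tile may occur several times with
different similarities. The answer to Zamfirescu's question, also from
\cite{Adi}, is a consequence:

\begin{Cor}\label{three}
A convex body $K\subset\R^3$ is a polytope if some tiling of $K$ has two tiles
similar to $K$.
\end{Cor}

The only earlier proof of Theorem~\ref{main} that we know of is the one in
\cite{Adi}. It first rebuilds the tilings to turn the similarities into
homotheties, and then rebuilds them again to move the fixed points within their
simplex. It ends with an induction over hyperplane sections, based on
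Laczkovich's theorem. We need none of these steps. Instead we count the tangent
hyperplanes of $K$: all but finitely many contain every $x_{L_i}$, and at most two
can do so. Laczkovich's theorem comes out as the case $n=2$.

Two of our ingredients are also used in \cite{Adi}, namely the hyperplanes that
separate the tiles and the recurrence \eqref{rec} below. For a different problem,
on convex sets similar to their own erosions, W.~Pegden \cite{Peg} likewise
follows tangent half-spaces under a similarity and considers their distance from
its fixed point.

We write $\bd K$ and $\intx K$ for the boundary and the interior of $K$, and we
assume $n\ge2$, since a convex body in $\R^1$ is a segment. A hyperplane is
\emph{tangent} to $K$ if, at some point of $\bd K$, it is the only supporting
hyperplane of $K$. The closed half-space which it bounds and which contains $K$
is a \emph{tangent half-space}. For every orthogonal map $M$ and every
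$v\in\R^n$,
\begin{equation}\label{rec}
\inf_{k\ge1}|M^kv-v|=0 .
\end{equation}
Indeed, the bounded sequence $(M^kv)$ has terms $M^iv$, $M^jv$ with $i<j$ that
are arbitrarily close to each other, and $|M^{j-i}v-v|=|M^jv-M^iv|$.

\section*{Following a tangent hyperplane}

In this section we consider a single tile. We apply its similarity repeatedly to
a tangent hyperplane which misses the fixed point, and show that we arrive at one
of the hyperplanes that cut out the tile.

\begin{Prop}\label{key}
If a tile $L$ of a proper tiling of $K$ is similar to $K$, then $x_L$ lies on all
but finitely many tangent hyperplanes of $K$.
\end{Prop}

\begin{proof}
Take $x_L$ as the origin, so that $f:=f_L=\lambda M$ with $0<\lambda<1$ and $M$
orthogonal. For each tile other than $L$ choose a hyperplane separating it from
$L$, and let $\F$ be the finite set of these hyperplanes. We claim:
\begin{equation}\label{step}
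\text{if $H$ is tangent to $K$, then $f(H)$ is tangent to $K$ or belongs to $\F$.}
\end{equation}
Indeed, $f(H)$ is the only supporting hyperplane of $L$ at some point
$p\in\bd L$. If $p\in\bd K$, then every supporting hyperplane of $K$ at $p$ also
supports $L$ there, so $f(H)$ is tangent to $K$. If $p\in\intx K$, then $p$ is a
limit of points of $K\setminus L$ and so lies in a second tile. The hyperplane
chosen for that tile supports $L$ at $p$, so it equals $f(H)$.

Now let $H$ be a tangent hyperplane of $K$ with $0\notin H$. Write
$H=\{y:\ip{y}{u}=d\}$ with $d>0$, and pick $q\in H\cap K$. Then
\[
f^k(H)=\{y:\ip{y}{M^ku}=\lambda^kd\}.
\]
If all these hyperplanes were tangent to $K$, then, since $0\in K$, we would have
\[
\ip{q}{M^ku}\le\lambda^kd\le\lambda d\qquad\text{for all }k\ge1 .
\]
By \eqref{rec} this gives $d=\ip{q}{u}\le\lambda d$, which is false. So
\eqref{step} shows that $f^k(H)\in\F$ for some $k\ge1$.

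Thus every tangent hyperplane missing $0$ has the form $f^{-k}(G)$ with $k\ge1$,
$G\in\F$ and $0\notin G$. For each such $G$, the distance from $0$ to $f^{-k}(G)$
is $\lambda^{-k}\operatorname{dist}(0,G)$, which tends to infinity. Hence only
finitely many of these hyperplanes meet $K$.
\end{proof}

\section*{Completing the proof}

It remains to recall two standard facts that hold for every convex body. The
first is \cite[Theorem~18.8]{Roc}. We include proofs of both.

\begin{Lemma}\label{std}
Let $K\subset\R^n$ be a convex body.
\begin{enumerate}
\item[(a)] $K$ is the intersection of its tangent half-spaces.
\item[(b)] An affine subspace $A$ of dimension $n-2$ lies in at most two tangent
hyperplanes of $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $z\notin K$, and let $B\subset\intx K$ be a closed ball. Take the largest
$t\in[0,1]$ for which $B_t:=(1-t)B+tz$ lies in $K$. Then $0<t<1$, and the ball
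$B_t$ contains a point $p=(1-t)b+tz$ of $\bd K$, where $b\in B$. A supporting
hyperplane of $K$ at $p$ also supports $B_t$, so it is unique, hence tangent. It
contains $p$ and has $b\in\intx K$ strictly on one side, so it has $z$ strictly
on the other.

(b) Assume $0\in A$, and suppose that three tangent hyperplanes $H_1,H_2,H_3$
contain $A$. Their outer unit normals $u_1,u_2,u_3$ lie in the plane $A^\perp$.
They even lie in an open half-plane of it, since $\ip{c}{u_i}<0$ for
$c\in\intx K$. After renumbering, $u_3=\alpha u_1+\beta u_2$ with
$\alpha,\beta>0$. For any $p\in K\cap H_3$ we get
$0=\alpha\ip{p}{u_1}+\beta\ip{p}{u_2}$. Neither term is positive, so both vanish.
Thus $H_1$ supports $K$ wherever $H_3$ does, and $H_3$ is not tangent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{key}, all but finitely many tangent hyperplanes of $K$
contain each of $x_{L_1},\dots,x_{L_{n-1}}$, and hence their $(n-2)$-dimensional
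affine hull. By Lemma~\ref{std}(b), at most two do so. Therefore $K$ has finitely
many tangent hyperplanes, and by Lemma~\ref{std}(a) it is a polytope.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
Let $L,L'$ be the two tiles. By Theorem~\ref{main} it suffices to show that
$x_L\ne x_{L'}$. Suppose that both points are the origin, and write
$f_L=\lambda M$ as before. A hyperplane separating $L$ from $L'$ then contains
$0$. So there are $u\in\R^3$ and $v\in\intx L'$ with $\ip{v}{u}>0$ and
$\ip{y}{u}\le0$ for all $y\in L$. For $k\ge1$ we have
$\lambda^kM^kv=f_L^k(v)\in L$, so $\ip{M^kv}{u}\le0$. Now \eqref{rec} gives
$\ip{v}{u}\le0$, a contradiction.
\end{proof}

\subsection*{Sharpness}

The number $n-1$ in Theorem~\ref{main} cannot be lowered. The example in
\cite{Adi}, for $n\ge3$, is
\[
K=\Bigl\{y\in\R^n:\ \sqrt{y_1^2+y_2^2}+y_3+\dots+y_n\le1,\quad
y_3,\dots,y_n\ge0\Bigr\}.
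\]
For $i\ge3$, the homothety with ratio $\frac12$ centred at the unit vector $e_i$
maps $K$ onto $K\cap\{y_i\ge\frac12\}$, which is one of the two tiles cut out by
the hyperplane $y_i=\frac12$. This gives $n-2$ affinely independent fixed points.
But $K$ has a circular section, so it is not a polytope.

Proposition~\ref{key} is sharp as well: for every convex body $K$, \emph{a point
of $K$ is the fixed point of a similar tile in some proper tiling if and only if
it lies on all but finitely many tangent hyperplanes.} For the remaining
implication, take the point as the origin. By Lemma~\ref{std}(a), $K=C\cap P$,
where $C$ is the intersection of the tangent half-spaces with $0$ on their
boundary ($C=\R^n$ if there are none), and $P$ is the intersection of the
finitely many others. Since $\frac12C=C$ and $\frac12P\subset P$, we have
\[
\tfrac12K=C\cap\tfrac12P=K\cap\tfrac12P .
\]
So the finitely many hyperplanes bounding $\frac12P$ cut $K$ into a proper
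tiling, and $\frac12K$ is one of its tiles.

\end{document}
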